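\documentclass[letterpaper,12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\bar\Phi}

\begin{document}

\title{Critical Values Robust to Adaptive P-hacking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{titlepage}\maketitle

A scientist who p-hacks can use the results she has seen to decide what to try next. Existing critical values robust to p-hacking assume that past failures do not help her in this way. This paper computes the smallest critical value that controls type 1 error under every adaptive search over normal test statistics, with no restriction on their correlations or on the distribution of the scientist's resources. When each further analysis is completed with probability $\gamma$, the worst-case error of a one-sided $z$-test with critical value $z$ is exactly $1-\Phi(z)+\gamma\Phi(\gamma z)e^{-(1-\gamma^2)z^2/2}$. The two-sided error is almost the same. Requiring all specifications to be positively correlated lowers the error by at most a constant factor. For test statistics of arbitrary form, we also obtain the exact worst case, as a function of how much the scientist learns from each analysis. With $\gamma=80\%$ and a significance level of 5\%, the one-sided critical value is $3.9$, against $2.3$ for a scientist who repeats independent experiments.

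\end{titlepage}

\section{Introduction}

\paragraph{Definition of adaptive p-hacking} P-hacking is adaptive when the results already seen determine the analysis tried next. A scientist who notices that two outcomes point the right way combines them into an index. One who notices that a subsample is uncooperative gives it less weight. Gelman and Loken (2013) argue that data-dependent choices are routine. They can also be automated: He et al.\ (2026) let language models search over statistical adjustments for ten rounds, with each estimate in view, and find that false positives double.

\paragraph{Existing correction for p-hacking} McCloskey and Michaillat (2026) correct for p-hacking by raising the critical value. Their scientist repeats independent experiments until she reaches significance, and her resources last through each additional experiment with probability $\gamma$. They prove that type 1 errors occur with probability $\alpha$ if results are judged by the classical critical value for the level
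\begin{equation}
\alpha\cdot\frac{1-\gamma}{1-\alpha\gamma}.
\label{e:mm}\end{equation}
They also prove that this critical value stays valid if an analysis that follows a string of failures is no more likely to be significant than the first analysis. They verify this condition for fixed sequences of positively correlated normal statistics.

\paragraph{Limits of the existing correction} The condition excludes negatively dependent statistics. More importantly, it excludes a scientist who learns from her failures. When several analyses use the same data, insignificant results reveal where a significant one can be found.

\paragraph{This paper's correction} We drop the condition, and we let resources have any distribution. The scientist may choose each specification after seeing all previous test statistics. For $z$-tests, and for two standard types of $t$-test, we compute the exact worst-case probability of type 1 error, one-sided and two-sided. This is our main result (proposition~\ref{p:main}). The resulting critical value is valid against every strategy, and no lower critical value is. For $z$-tests and the resource process of McCloskey and Michaillat, the one-sided error has a closed form (proposition~\ref{p:closed}).

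\paragraph{Optimal p-hacking strategy} One might expect the scientist to face a tradeoff between exploring the data and exploiting what she has found. She does not. Every new specification teaches her equally much, however close it is to those already tried. She therefore maximizes the chance of immediate significance at each step, and the same strategy is optimal whatever her resources.

\paragraph{Positively correlated specifications} Positive correlation protects a fixed sequence of tests, but it does little against an adaptive one. A scientist confined to weighted averages with nonnegative weights achieves at least $1/16$ of the unrestricted error, and the fraction tends to 1 as $\gamma\to1$. When all correlations must exceed a given number, we find the worst-case error up to a constant factor. When the first specification is a registered benchmark and the others must be highly correlated with it, we find the one-sided error exactly.

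\paragraph{Arbitrary test statistics} The level \eqref{e:mm} applies to any test statistic, so one would like an adaptive correction of the same generality. We show that none exists if the scientist can react to exact p-values. If she reacts only to which of $k$ categories each result falls into, a correction exists, and we compute the smallest one. The case $k=1$ extends the result of McCloskey and Michaillat to arbitrary dependence at almost no cost. We also show that the normal critical value is valid in large samples when the scientist reacts to rounded statistics.

\paragraph{Numerical illustration} At the calibration of McCloskey and Michaillat, $\gamma=80\%$ and $\alpha=5\%$, the critical value for $z$-tests is between $3.92$ and $3.93$, whether the test is one-sided or two-sided. Under the one-sided critical value given by \eqref{e:mm}, which is $2.31$, an adaptive scientist rejects a true null hypothesis 31\% of the time.

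\paragraph{Other work on data-dependent analysis} Scheff\'e (1953) and Berk et al.\ (2013) protect against any choice from a menu of specifications. They make no use of resource limits, and Scheff\'e's critical value diverges with the dimension of the menu. Russo and Zou (2020) and Wang, Lei, and Fienberg (2016) study adaptively chosen normal statistics, as we do. They bound bias and squared error when noise is added to each result, whereas we compute exact rejection probabilities without added noise. Cai, Pernoud, and Xu (2026) study the bias caused by independent redraws and by direct manipulation of estimates.

\paragraph{Borrowed ideas} Lemma~\ref{l:innovations} is a version of the principle that adaptation does not help under orthogonally invariant distributions (Wasilkowski and Wo\'zniakowski 1984; Li and Ylvisaker 1989). The adversary of Wang, Lei, and Fienberg also probes independent directions and then combines them. An equal mixture of consecutive chi-squared laws, which we obtain for a fixed number of analyses, arises for a different reason in Perlman (1969). The counting bound in proposition~\ref{p:free} is that of Blum and Hardt (2015) and Dwork et al.\ (2015), and its attainment extends the construction of maximally dependent variables in Lai and Robbins (1976). The proofs also use Riesz products and the Hilbert-space form of the theorem of Jung (1901).

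\section{Model of hypothesis testing with adaptive p-hacking}\label{s:model}

This section describes a scientist who analyzes data repeatedly, learns from each analysis, and has limited resources. All probabilities are computed under the null hypothesis.

\subsection{Data}

The data are summarized by a vector $W=(W_1,\ldots,W_d)$, with $2\le d\le\infty$. The vector is spherically symmetric: its distribution is unchanged by any orthogonal transformation of finitely many coordinates. We assume that $\P(W_1=0)=0$. We say that the data are normal when the coordinates are independent standard normal variables. For $z>0$ we write
\[
S(z)=\P(W_1>z),\qquad R_n=\sqrt{W_1^2+\cdots+W_n^2},\qquad Q_n(z)=\P(R_n>z),
\]
with $R_0=0$, and $W_n=0$ for $n>d$. The $n$th coordinate vector is $u_n$. The standard normal density, distribution function, and survival function are $\phi$, $\Phi$, and $\Pb$.

\subsection{Specifications}

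A specification is a unit vector $a$ with finitely many nonzero entries. Its test statistic is $a\cdot W$. The menu is the set of specifications available to the scientist. Until section~\ref{s:positive}, it contains all of them. Upper bounds for this full menu hold for any smaller one.

\paragraph{$z$-tests} With normal data, the correlation between two test statistics is $a\cdot a'$. By Gram--Schmidt orthogonalization, every countable family of jointly normal statistics with mean 0 and variance 1 can be written in this way. Independent experiments correspond to the menu $\{u_1,u_2,\ldots\}$.

\paragraph{$t$-tests} If the statistics share an independent estimate $\hat\sigma$ of their scale, $W$ is a normal vector divided by $\hat\sigma$. If instead the scientist regresses $Y\sim N(0,\sigma^2I_d)$ on a regressor $a$ of her choice, the usual $t$-statistic is an odd, increasing function of $a\cdot Y/\|Y\|$, so we take $W=Y/\|Y\|$. In both cases $W$ is spherically symmetric.

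\subsection{Resources}

We consider projects whose first analysis is completed. The budget $M\in\{1,2,\ldots\}$ is the total number of analyses that resources allow. It is independent of the data and has any distribution. The model of McCloskey and Michaillat corresponds to the geometric budget
\[
\P(M\ge n)=\gamma^{n-1},\qquad \gamma\in(0,1).
\]

\subsection{P-hacking process}

At step $n$ the scientist chooses a specification $a_n$ and observes $T_n=a_n\cdot W$. A strategy gives each $a_n$ as a measurable function of $T_1,\ldots,T_{n-1}$ and of a random seed $U$, independent of $(W,M)$. She thus learns about the data only through the statistics that she computes.

Given a critical value $z>0$, result $n$ is significant if $T_n>z$ in a one-sided test, or if $|T_n|>z$ in a two-sided test. We let $N$ be the index of the first significant result, with $N=\infty$ if there is none.

\subsection{Payoffs and type 1 error}

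The scientist is paid more for a significant result than for an insignificant one. She therefore continues until step $N$ or step $M$, whichever comes first, and a type 1 error occurs when $N\le M$. If she evaluates her prospects under the null hypothesis, she maximizes the probability of that event. We define
\[
S^*(z)=\sup_{\text{strategies}}\P(N\le M)
\]
for one-sided tests, and $\tilde S^*(z)$ in the same way for two-sided tests. Research costs, impatience, or other beliefs may lead her to another strategy or make her stop sooner, but they cannot push the error above these values.

\section{Optimal p-hacking strategy}\label{s:strategy}

We first bound the probability of reaching significance within $n$ steps. We then construct a strategy that meets the bound for all $n$ at once.

\subsection{What the scientist learns}

Fix a strategy, and orthonormalize the specifications in the order in which they are run. For $n\le d$, let $e_n$ be the normalized residual of $a_n$ after projection on $e_1,\ldots,e_{n-1}$. If that residual is zero, use instead the first coordinate vector with a nonzero residual. For $n>d$, set $e_n=0$. The innovation at step $n$ is $\xi_n=e_n\cdot W$.

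Since $a_n$ lies in the span of $e_1,\ldots,e_n$, we have $T_n=\sum_{j\le n}(a_n\cdot e_j)\xi_j$. By induction, $a_n$ and $e_n$ are functions of $(U,\xi_1,\ldots,\xi_{n-1})$. Spherical symmetry then gives the following result (appendix~\ref{a:innovations}):

\begin{lemma} Under any strategy, $(U,\xi_1,\xi_2,\ldots)$ has the same distribution as $(U,W_1,W_2,\ldots)$.\label{l:innovations}\end{lemma}

\subsection{How soon significance can be reached}

Let $w_n=\sum_{j\le n}\xi_je_j$ and $r_n=\|w_n\|$. With $s_n=a_n\cdot e_n\in[0,1]$, the statistic at step $n$ satisfies
\begin{equation}
T_n=a_n\cdot w_{n-1}+s_n\xi_n,\qquad |a_n\cdot w_{n-1}|\le r_{n-1}\sqrt{1-s_n^2}.
\label{e:split}\end{equation}
The Cauchy--Schwarz inequality gives $|T_n|\le r_n$.

Consider a one-sided test, and suppose that $N\le n$. If $r_{n-1}\le z$, none of the first $n-1$ results is significant, so $T_n>z$. This requires $r_n>z$ and, by \eqref{e:split}, $\xi_n>0$. Hence
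\begin{equation}
\{N\le n\}\subseteq\{r_{n-1}>z\}\cup\{r_{n-1}\le z<r_n,\ \xi_n>0\}.
\label{e:inclusion}\end{equation}
By lemma~\ref{l:innovations}, the first event on the right has probability $Q_{n-1}(z)$. By the same lemma and the symmetry of $W_n$, the second has probability $[Q_n(z)-Q_{n-1}(z)]/2$. Thus $\P(N\le n)$ is at most
\[
B_n(z)=\frac{Q_{n-1}(z)+Q_n(z)}{2}.
\]

\subsection{Finding the optimal strategy}

\paragraph{One-sided tests} Let the scientist choose
\begin{equation}
a_n=\begin{cases}\dfrac{w_{n-1}+\sqrt{z^2-r_{n-1}^2}\;u_n}{z}&\text{if } r_{n-1}<z \text{ and } n\le d,\\[10pt] w_{n-1}/r_{n-1}&\text{if } r_{n-1}>z.\end{cases}
\label{e:optimal}\end{equation}
In the first case $e_n=u_n$, and she recovers $\xi_n=W_n$ from $T_n$. The result is significant exactly when $\xi_n>\sqrt{z^2-r_{n-1}^2}$. In the second case $T_n=r_{n-1}$, which is significant.

The remaining cases do not matter. If $n>d$ and $r_d\le z$, no specification is significant. If $2\le n\le d$, the event $r_{n-1}=z$ has probability zero, because $R_{n-1}/R_n$ is continuously distributed and independent of $R_n$. So under this strategy the two sides of \eqref{e:inclusion} have the same probability, for every $n$.

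\paragraph{Two-sided tests} Here the scientist can succeed in either tail. If she puts weight $\cos\theta$ on the direction of $w_{n-1}$ and $\sin\theta$ on a new direction, her best chance of success from $r_{n-1}=r\le z$ is
\[
g_n(r)=\sup_{0\le\theta\le\pi/2}\P\big(|r\cos\theta+W_n\sin\theta|>z\ \big|\ R_{n-1}=r\big).
\]
The counterpart of $B_n(z)$ is
\[
\tilde B_n(z)=Q_{n-1}(z)+\E\big[g_n(R_{n-1})\,\mathbf 1\{R_{n-1}\le z\}\big].
\]

\paragraph{Summary} The one-sided part of the next result has just been proved. The two-sided part is proved in appendix~\ref{a:two}.

\begin{proposition} In a one-sided test, every strategy satisfies $\P(N\le n)\le B_n(z)$, and strategy \eqref{e:optimal} achieves equality for all $n$. In a two-sided test, every strategy satisfies $\P(N\le n)\le\tilde B_n(z)$, and for any $\varepsilon>0$ a single strategy comes within $\varepsilon$ of equality for all $n$. With normal data, one can take $\varepsilon=0$. Finally,
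\[
B_n(z)\le\tilde B_n(z)\le B_n(z)+S(z).
\]
\label{p:strategy}\end{proposition}

\section{Critical value robust to adaptive p-hacking}\label{s:cv}

\subsection{Probability of type 1 error}

The optimal strategy does not depend on the budget, so we can average proposition~\ref{p:strategy} over $M$. We obtain the main result:

\begin{proposition} For any spherically symmetric data and any distribution of the budget, the worst-case probabilities of type 1 error are
\begin{equation}
S^*(z)=\frac{\E[Q_{M-1}(z)]+\E[Q_M(z)]}{2},\qquad \tilde S^*(z)=\E[\tilde B_M(z)].
\label{e:main}\end{equation}
They satisfy $S^*(z)\le\tilde S^*(z)\le S^*(z)+S(z)$. For any $\alpha\in(0,1/2)$, the smallest critical values that keep the error at or below $\alpha$ under every strategy are
\[
z^*=\min\{z>0:S^*(z)\le\alpha\},\qquad \tilde z^*=\min\{z>0:\tilde S^*(z)\le\alpha\}.
\]
\label{p:main}\end{proposition}

The minima exist for the following reasons. Each error function is a supremum of survival functions, so it is nonincreasing and right-continuous. It is at least $S(z)$, which tends to $1/2$ as $z\to0$. And it is at most $\E[Q_M(z)]$, which tends to 0 as $z\to\infty$.

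\subsection{Robust critical value for $z$-tests}

With normal data, $Q_n$ is the survival function of a chi distribution. With a geometric budget, the series \eqref{e:main} can be summed (appendix~\ref{a:closed}):

\begin{proposition} With normal data, $d=\infty$, and a geometric budget, $S^*=\Psi_\gamma$, where
\begin{equation}
\Psi_\gamma(z)=\Pb(z)+\gamma\,\Phi(\gamma z)\,e^{-(1-\gamma^2)z^2/2}.
\label{e:closed}\end{equation}
The robust critical value $z^*$ is the unique solution of $\Psi_\gamma(z)=\alpha$. Moreover,
\begin{equation}
\frac{\gamma}{2}\,e^{-(1-\gamma^2)z^2/2}\le S^*(z)\le\tilde S^*(z)\le e^{-(1-\gamma^2)z^2/2}.
\label{e:sandwich}\end{equation}
\label{p:closed}\end{proposition}

\paragraph{Rule of thumb} By \eqref{e:sandwich}, the critical value $\sqrt{2\ln(1/\alpha)/(1-\gamma^2)}$ is valid for both one-sided and two-sided tests.

\paragraph{Confidence intervals} Suppose that $W-\mu$ is normal for some unknown $\mu$. For fixed $\mu$, a strategy for $W$ is also a strategy for $W-\mu$. So with probability at least $1-\alpha$, the intervals $T_n\pm\tilde z^*$ cover $a_n\cdot\mu$ for all the analyses that the scientist runs.

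\subsection{Comparison with Bonferroni and Scheff\'e corrections}

The level \eqref{e:mm} is a Bonferroni correction. As $\gamma\to1$, its critical value grows like the square root of $\ln\E(M)$. By \eqref{e:sandwich}, the adaptive critical value grows like the square root of $\E(M)$ itself, at least for $\alpha<1/2$. Adaptation therefore changes the order of magnitude of the correction.

If $d$ is finite and $M>d$, both errors in \eqref{e:main} equal $Q_d(z)$, which gives Scheff\'e's critical value. For smaller budgets, proposition~\ref{p:main} shows that Scheff\'e's dimension is replaced, to within one unit, by the number of analyses that the scientist can afford.

\section{Positively correlated specifications}\label{s:positive}

Specifications that address the same question tend to be positively correlated. This section asks how much protection that provides. The data are normal with $d=\infty$, and the budget is geometric. Tests are one-sided unless stated otherwise.

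\subsection{Selective pooling}

Consider the menu of specifications with nonnegative entries. These are weighted averages of independent results, so all their correlations are nonnegative. If the scientist ran them in any fixed order, the level \eqref{e:mm} would be valid.

Suppose instead that she pools each new experiment with the earlier experiments that had the right sign. That is, she uses \eqref{e:optimal} with $w_{n-1}$ replaced by $\sum_{j<n}\max(W_j,0)\,u_j$ and $r_{n-1}$ by the norm of this vector. We obtain the following result (appendix~\ref{a:pooling}):

\begin{proposition} Under selective pooling, the probability of type 1 error is $\Psi_{\gamma/(2-\gamma)}(z)$.\label{p:pooling}\end{proposition}

\subsection{Nonnegative weights}

Selective pooling wastes the unfavorable half of the experiments. The scientist can avoid this waste by splitting her sample in two and moving weight toward the better half, since she then gains whichever half is better. Repeating the operation nearly reproduces the unrestricted worst case (appendix~\ref{a:weights}):

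\begin{proposition} Let $S_+^*(z)$ be the worst-case error on the menu of specifications with nonnegative entries. There is a function $c(\gamma)\ge1/16$, with $c(\gamma)\to1$ as $\gamma\to1$, such that for all $z>0$,
\[
c(\gamma)\,\Psi_\gamma(z)\le S^*_+(z)\le\Psi_\gamma(z).
\]
The inequality $S^*_+(z)\ge S^*(z)/16$ also holds for any other distribution of the budget.\label{p:weights}\end{proposition}

\subsection{High correlation with a benchmark}

Suppose now that the scientist must first run a registered benchmark, $u_1$. Later specifications must have correlation at least $\eta\in[0,1)$ with it. After a benchmark result $x<z$, the rest of the data must contribute at least
\begin{equation}
y_\eta(x)=\min_{\eta\le c<1}\frac{z-cx}{\sqrt{1-c^2}}=\begin{cases}(z-\eta x)/\sqrt{1-\eta^2}&\text{if } x<\eta z,\\ \sqrt{z^2-x^2}&\text{if }\eta z\le x<z.\end{cases}
\label{e:y}\end{equation}
The scientist then faces the unrestricted problem with this new threshold (appendix~\ref{a:benchmark}):

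\begin{proposition} With a registered benchmark, the worst-case error is exactly
\[
\Pb(z)+\gamma\int_{-\infty}^z\phi(x)\,\Psi_\gamma(y_\eta(x))\,dx.
\]
\label{p:benchmark}\end{proposition}

\subsection{High correlation between all specifications}

Without a benchmark, we may still know that all specifications resemble one another. The two previous results give the size of the error in that case (appendix~\ref{a:floor}):

\begin{proposition} For $\rho\in[0,1)$, let $S^*_\rho(z)$ be the worst-case error over all menus whose pairwise correlations are at least $\rho$. Let $\kappa=(1-\rho\gamma^2)/(1-\gamma^2)$. For one-sided or two-sided tests and all $z>0$,
\[
\frac{\gamma^2\sqrt{1-\rho}}{64}\,e^{-z^2/(2\kappa)}\le S^*_\rho(z)\le\Big(3+\frac1\gamma\Big)e^{-z^2/(2\kappa)}.
\]
Hence the square of the robust critical value is $2\kappa\ln(1/\alpha)+O(1)$ as $\alpha\to0$.\label{p:floor}\end{proposition}

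The square of the critical value given by \eqref{e:mm} is $[2+o(1)]\ln(1/\alpha)$, so its worst-case error is $\alpha^{1/\kappa+o(1)}$. Since $\kappa>1$ for every $\rho<1$, no lower bound on correlations makes that critical value valid at small significance levels.

\section{Arbitrary test statistics}\label{s:general}

We now drop spherical symmetry. The menu is any countable family of test statistics. The budget has any distribution.

\subsection{Finite samples}

Suppose that each statistic has the same continuous survival function $S$, and that nothing is known about their joint distribution. A two-sided test is handled by taking absolute values. After each insignificant result, the scientist receives one of $k$ messages, such as the sign of the estimate. Her next choice depends only on her seed and the messages received. The following result is proved in appendix~\ref{a:free}:

\begin{proposition} Over all joint distributions, messages, and strategies, the largest probability of type 1 error is
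\begin{equation}
\E\Big[\min\big\{1,\ (1+k+\cdots+k^{M-1})\,S(z)\big\}\Big].
\label{e:free}\end{equation}
It is attained even if each message only reports which of $k$ intervals contains the latest p-value.\label{p:free}\end{proposition}

\paragraph{No adaptation} When $k=1$, the order of the analyses is fixed and \eqref{e:free} is $\E[\min\{1,MS(z)\}]$. The classical critical value for the level $\alpha/\E(M)$ is therefore valid under any dependence. With a geometric budget this level is $(1-\gamma)\alpha$, which McCloskey and Michaillat use as an approximation to \eqref{e:mm}.

\paragraph{Unlimited adaptation} As $k\to\infty$, \eqref{e:free} tends to $S(z)+[1-S(z)]\,\P(M\ge2)$ whenever $S(z)>0$. So if the scientist can react to exact p-values and $\P(M\ge2)>\alpha$, every test that can reject fails to control the error for some joint distribution. Some structure, such as that of section~\ref{s:model}, is indispensable.

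\subsection{Large samples}

In applications the structure comes from the central limit theorem. Let the menu depend on the sample size $m$. We say that the menus are asymptotically normal if the following holds for every $J$: for any choice of $J$ statistics from each menu, every subsequence has a further subsequence along which these statistics converge jointly in distribution to a normal vector with means 0 and variances 1.

The menus may grow at any rate. For instance, by the Lindeberg--Feller theorem, the condition holds for standardized weighted sums of centered iid observations with finite variance, if the largest standardized weight in the menu tends to 0. We obtain the following result (appendix~\ref{a:large}):

\begin{proposition} Suppose that the menus are asymptotically normal, and that the scientist's choices depend on each statistic only through a fixed partition of the line into finitely many intervals. Then the limit superior, as $m\to\infty$, of the worst-case error is at most the value in \eqref{e:main} for normal data with $d=\infty$.\label{p:large}\end{proposition}

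The bound does not depend on how fine the partition is. Some rounding is needed, however. With observations equal to $\pm1$, a single weighted sum with rationally independent weights reveals the entire sample.

\section{Numerical illustration}\label{s:illustration}

We set $\alpha=5\%$ and use a geometric budget. McCloskey and Michaillat calibrate $\gamma=80\%$ from the completion of medical studies. We keep that value for comparability, although a reanalysis is probably easier to complete than a new study. Table~\ref{t:cv} collects the results.

\begin{table}[ht]
\caption{Robust critical values for a one-sided $z$-test at the 5\% level}
\label{t:cv}\centering\medskip
\begin{tabular}{llccc}
\toprule
P-hacking process & Formula & $\gamma=70\%$ & $\gamma=80\%$ & $\gamma=90\%$\\
\midrule
Independent experiments & \eqref{e:mm} & 2.16 & 2.31 & 2.56\\
Any dependence, fixed order & \eqref{e:free}, $k=1$ & 2.17 & 2.33 & 2.58\\
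Selective pooling & Proposition~\ref{p:pooling} & 2.60 & 3.05 & 4.11\\
Joint normality, any strategy & \eqref{e:closed} & 3.22 & 3.92 & 5.52\\
Any dependence, two messages & \eqref{e:free}, $k=2$ & 3.27 & 4.12 & 6.06\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Type 1 error under the existing correction} With $\gamma=80\%$ and the critical value $2.31$, the error is 15\% under selective pooling and 31\% under the optimal strategy. With the corresponding two-sided critical value, $2.56$, the worst-case error is about 25\%.

\paragraph{Two-sided tests} At the robust critical value, $\Pb(z)$ is tiny, so proposition~\ref{p:main} leaves almost no room between the two types of test. The two-sided critical values are within $0.01$ of those in the fourth row of the table.

\paragraph{Registered benchmark} With $\gamma=80\%$, numerical integration in proposition~\ref{p:benchmark} gives a critical value of about $3.4$ for $\eta=0.5$ and about $2.4$ for $\eta=0.9$.

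\section{Conclusion}\label{s:conclusion}

\subsection{Summary}

Dependence between test statistics barely affects the correction for p-hacking, but adaptation affects it a great deal. We have computed the smallest valid critical value under adaptation for spherically symmetric data, and for arbitrary statistics when the scientist's information is coarse. One quantity is not determined exactly. For menus restricted only by a lower bound on their pairwise correlations, we know the worst-case error only up to a constant factor.

\subsection{Comparison with restrictions on the search}

Full protection is expensive. Raising the critical value from $2.31$ to $3.92$ more than doubles the sample that a single test needs to reach 80\% power. The results suggest two cheaper alternatives. If scientists register the order of their analyses, a critical value of $2.33$ suffices under any dependence. If they register only a benchmark and keep a correlation of $0.9$ with it, a critical value of about $2.4$ suffices, and they remain free to learn from their results.

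\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Berk, R., L. Brown, A. Buja, K. Zhang, and L. Zhao. 2013. ``Valid Post-Selection Inference.'' \emph{Annals of Statistics} 41 (2): 802--837.
\item Blum, A., and M. Hardt. 2015. ``The Ladder: A Reliable Leaderboard for Machine Learning Competitions.'' \emph{International Conference on Machine Learning}.
\item Cai, Y., A. Pernoud, and B. Xu. 2026. ``Does p-Hacking Mitigate or Exacerbate the Effects of Publication Bias?'' arXiv:2609.05372.
\item Dwork, C., V. Feldman, M. Hardt, T. Pitassi, O. Reingold, and A. Roth. 2015. ``Generalization in Adaptive Data Analysis and Holdout Reuse.'' \emph{Advances in Neural Information Processing Systems} 28.
\item Gelman, A., and E. Loken. 2013. ``The Garden of Forking Paths.'' Manuscript, Columbia University.
\item He, L., Q. Wu, J. Liu, L. Xu, P. S. Yu, and D. Wipf. 2026. ``Recursively Self-Improving LLM Agents with Causality-Driven Exploration.'' arXiv:2611.39123.
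\item Jung, H. 1901. ``Ueber die kleinste Kugel, die eine r\"aumliche Figur einschliesst.'' \emph{Journal f\"ur die reine und angewandte Mathematik} 123: 241--257.
\item Lai, T. L., and H. Robbins. 1976. ``Maximally Dependent Random Variables.'' \emph{Proceedings of the National Academy of Sciences} 73 (2): 286--288.
\item Li, K.-C., and D. Ylvisaker. 1989. ``Another Look at Adaptation on the Average.'' \emph{Statistics \& Probability Letters}.
\item McCloskey, A., and P. Michaillat. 2026. ``Critical Values Robust to P-hacking.'' \emph{Review of Economics and Statistics} 108 (4): 1085--1097. arXiv:2005.04141.
\item Perlman, M. D. 1969. ``One-Sided Testing Problems in Multivariate Analysis.'' \emph{Annals of Mathematical Statistics} 40 (2): 549--567.
\item Russo, D., and J. Zou. 2020. ``How Much Does Your Data Exploration Overfit? Controlling Bias via Information Usage.'' \emph{IEEE Transactions on Information Theory} 66 (1): 302--323.
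\item Scheff\'e, H. 1953. ``A Method for Judging All Contrasts in the Analysis of Variance.'' \emph{Biometrika} 40: 87--104.
\item Wang, Y.-X., J. Lei, and S. E. Fienberg. 2016. ``A Minimax Theory for Adaptive Data Analysis.'' arXiv:1602.04287.
\item Wasilkowski, G. W., and H. Wo\'zniakowski. 1984. ``Can Adaption Help on the Average?'' \emph{Numerische Mathematik} 44 (2): 169--190.
\end{list}

\newpage
\appendix
\section{Proofs}

Several proofs use the standard fact that $\Pb(x)e^{x^2/2}$ is decreasing for $x\ge0$.

\subsection{Proof of lemma~\ref{l:innovations}}\label{a:innovations}

Condition on $U$. Starting from $O_0=I$, we construct orthogonal matrices $O_n$, for $n\le d$, with three properties: $O_n$ is a function of $\xi_1,\ldots,\xi_{n-1}$ and moves finitely many coordinates; its first $n$ rows are $e_1,\ldots,e_n$; and $O_nW$ is distributed as $W$.

Given $O_{n-1}$, let $X=O_{n-1}W$. The first $n-1$ coordinates of $X$ are $\xi_1,\ldots,\xi_{n-1}$. The unit vector $O_{n-1}e_n$ is a function of them, and its own first $n-1$ coordinates are zero. Let $H$ be the reflection that exchanges it with $u_n$, or the identity if the two coincide. Then $H$ leaves the first $n-1$ coordinates fixed and is a function of $X_1,\ldots,X_{n-1}$.

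Since $X$ is distributed as $W$, its remaining coordinates are spherically symmetric conditional on $X_1,\ldots,X_{n-1}$. So $HX$ is distributed as $X$, and $O_n=HO_{n-1}$ has the three properties. The first $n$ coordinates of $O_nW$ are $\xi_1,\ldots,\xi_n$, which proves the lemma.

\subsection{Proof of proposition~\ref{p:strategy} for two-sided tests}\label{a:two}

\paragraph{Upper bound} If $N\le n$, then either $r_{n-1}>z$, or $r_{n-1}\le z$ and $|T_n|>z$. Condition on $(U,\xi_1,\ldots,\xi_{n-1})$, with $r_{n-1}=r\le z$. By lemma~\ref{l:innovations} and spherical symmetry, $\xi_n$ is distributed as $W_n$ given $R_{n-1}=r$. This distribution is symmetric, so we may replace $a_n\cdot w_{n-1}$ by its absolute value. By \eqref{e:split}, that absolute value can be written $r\cos\theta$ with $\theta\in[0,\pi/2]$ and $\sin\theta\ge s_n$.

The point $r\cos\theta+s_n\xi_n$ lies between $r\cos\theta$, which is in $[-z,z]$, and $r\cos\theta+\xi_n\sin\theta$. If it falls outside $[-z,z]$, so does the latter point. The conditional probability of $|T_n|>z$ is thus at most $g_n(r)$, and $\P(N\le n)\le\tilde B_n(z)$.

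\paragraph{Attainment} By Fatou's lemma, the probability that defines $g_n(r)$ is lower semicontinuous in $\theta$. The supremum can therefore be taken over rational $\theta\in(0,\pi/2)$. Let $\theta_n(r)$ be the first such angle, in a fixed enumeration, that comes within $\varepsilon$ of the supremum.

The scientist starts with $a_1=u_1$. For $2\le n\le d$ and $r_{n-1}\le z$, she uses
\[
a_n=\cos\theta_n(r_{n-1})\,\frac{w_{n-1}}{r_{n-1}}+\sin\theta_n(r_{n-1})\,u_n,
\]
which reveals $W_n$. Once $r_{n-1}>z$, she uses $w_{n-1}/r_{n-1}$. Then $N\le n$ whenever $r_{n-1}>z$, and otherwise with conditional probability at least $g_n(r_{n-1})-\varepsilon$. (For $n>d$, $g_n=0$.)

With normal data and $r<z$, the probability is continuous in $(r,\theta)$. For $n\le d$ it is zero at $\theta=0$ and positive elsewhere. Its smallest maximizer is then positive, and using it gives $\varepsilon=0$.

\paragraph{Comparison with one-sided tests} A one-sided success is a two-sided success, so $B_n\le\tilde B_n$. Now let $R_{n-1}=r\le z$. If $r\cos\theta+W_n\sin\theta>z$, then $R_n>z$ and $W_n>0$. If $r\cos\theta+W_n\sin\theta<-z$, then $W_n<-z$. Neither conclusion involves $\theta$, so
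\[
\tilde B_n(z)\le Q_{n-1}(z)+\P(R_{n-1}\le z<R_n,\ W_n>0)+\P(W_n<-z)\le B_n(z)+S(z).
\]

\subsection{Proof of proposition~\ref{p:closed}}\label{a:closed}

\paragraph{Reduction to one series} Since $Q_0=0$ and $M$ is geometric, $\E[Q_{M-1}]=\gamma\,\E[Q_M]$. Hence
\begin{equation}
S^*(z)=\frac{1+\gamma}{2}\,\P(R_M>z).
\label{e:rm}\end{equation}

\paragraph{Density of $R_M$} The density of $R_n$ is $r^{n-1}e^{-r^2/2}/c_n$, where $c_1=\sqrt{\pi/2}$, $c_2=1$, and $c_{n+2}=nc_n$. Let $f(x)=\sum_{j\ge0}x^j/c_{j+2}$. The recursion gives
\[
f'(x)=\sum_{n\ge1}\frac{x^{n-1}}{c_n}=\sqrt{2/\pi}+xf(x),\qquad f(0)=1,
\]
whose solution is $f(x)=2\Phi(x)e^{x^2/2}$. The density of $R_M$ is therefore
\[
(1-\gamma)e^{-r^2/2}f'(\gamma r)=2(1-\gamma)\Big[\phi(r)+\gamma r\,\Phi(\gamma r)e^{-(1-\gamma^2)r^2/2}\Big].
\]
Differentiating \eqref{e:closed} shows that $-\Psi_\gamma'(r)$ is $1-\gamma^2$ times the same bracket. So $S^*$ and $\Psi_\gamma$ have the same derivative. Both vanish at infinity, so they are equal. The derivative is negative and $\Psi_\gamma(0)=(1+\gamma)/2>\alpha$, so $\Psi_\gamma(z)=\alpha$ has a unique positive solution.

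\paragraph{Bounds} The lower bound in \eqref{e:sandwich} follows from $\Phi(\gamma z)\ge1/2$. Next, $\Pb(z)e^{(1-\gamma^2)z^2/2}\le\Pb(\gamma z)$, so
\[
\Psi_\gamma(z)\,e^{(1-\gamma^2)z^2/2}\le\Pb(\gamma z)+\gamma\Phi(\gamma z)\le\frac{1+\gamma}{2}.
\]
Since $|T_n|\le r_n$, we have $\tilde S^*(z)\le\P(R_M>z)$. Equation \eqref{e:rm} then gives the upper bound.

\subsection{Proof of proposition~\ref{p:pooling}}\label{a:pooling}

The calculation that follows \eqref{e:optimal} shows that $N$ is the first $n$ with $\sum_{j\le n}\max(W_j,0)^2>z^2$. The positive values among $W_1,W_2,\ldots$ are iid and distributed as $|W_1|$. So the number $\tau$ of positive values needed is distributed as $\min\{n:R_n>z\}$.

The waiting times between positive values are independent of these values and of each other. Each waiting time $V$ is geometric with parameter $1/2$, so $\E(\gamma^V)=\gamma/(2-\gamma)$, which we denote by $\delta$. Hence $\E(\gamma^N)=\E(\delta^\tau)$. Applying \eqref{e:rm} with $\delta$ in place of $\gamma$ gives $\E(\delta^{\tau-1})=2\Psi_\delta(z)/(1+\delta)$. Therefore
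\[
\P(N\le M)=\E(\gamma^{N-1})=\frac{\delta}{\gamma}\cdot\frac{2}{1+\delta}\,\Psi_\delta(z)=\Psi_\delta(z).
\]

\subsection{Proof of proposition~\ref{p:weights}}\label{a:weights}

The upper bound follows from proposition~\ref{p:closed}. For the lower bound, we fix a large integer $L$ and describe the first $L$ analyses. They are organized in rounds. Within a round, $e_j$, $\xi_j$, $w_j$, and $r_j$ are indexed from the start of that round and involve only its analyses.

\paragraph{Description of a round} The scientist takes $2^L$ unused coordinates, labels them by binary strings of length $L$, and runs the specification $e_1$ that weights them equally. If $\xi_1\le0$, she starts a new round.

At step $j\ge2$, the vector $w_{j-1}$ is nonnegative and depends only on the first $j-2$ digits of the label. If $r_{j-1}>z$, she runs $w_{j-1}/r_{j-1}$ and succeeds. Otherwise, let $e_j$ be $w_{j-1}/r_{j-1}$ with the sign reversed wherever digit $j-1$ equals 1. This unit vector is orthogonal to $e_1,\ldots,e_{j-1}$, which do not depend on that digit. Moreover, $w_{j-1}+te_j$ is nonnegative whenever $|t|\le r_{j-1}$. She runs the specification proportional to $w_{j-1}+te_j$, with
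\[
t=\min\Big\{r_{j-1},\ \sqrt{z^2-r_{j-1}^2}\Big\},
\]
and learns $\xi_j$. If $|\xi_j|>r_{j-1}$, she starts a new round. If not, $w_j$ is nonnegative and the round continues.

By lemma~\ref{l:innovations}, the successive innovations are iid standard normal. We apply the restart rule to the whole infinite sequence of innovations, even after she has succeeded. A round then never ends on the event
\[
G=\{\xi_1>0\text{ and }|\xi_j|\le r_{j-1}\text{ for all }j\ge2\}.
\]

\paragraph{Probability of $G$} We use the standard fact that, for each $n$, the sign of $\xi_1$, the ratios $\xi_j^2/r_j^2$ for $2\le j\le n$, and $r_n$ are mutually independent. It gives
\[
p=\P(G)=\frac12\prod_{j\ge2}(1-\pi_j),\qquad \pi_j=\P(|\xi_j|>r_{j-1})=\E[2\Pb(r_{j-1})].
\]
We have $\pi_2=1/2$. Since $\Pb(r_j)\le\Pb(r_{j-1})e^{-\xi_j^2/2}$, we also have $\pi_{j+1}\le\pi_j/\sqrt2$, so $\pi_j\le2^{-j/2}$. Now $\prod_{j=2}^8(1-2^{-j/2})>0.149$ and $\sum_{j\ge9}2^{-j/2}<0.151$. Hence $p>0.149\times0.849/2>1/16$.

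\paragraph{Success on $G$} Let $G_n$ be the event that the first $n$ conditions in $G$ hold. It is independent of $r_n$. Given $\xi_1,\ldots,\xi_n$, the later conditions hold with a probability $h_n(r_n)$ that is nondecreasing in $r_n$. Two nondecreasing functions of the same variable have nonnegative covariance, so
\begin{equation}
\P(G,\ r_n>z)=\P(G_n)\,\E[h_n(r_n)\mathbf 1\{r_n>z\}]\ge p\,Q_n(z).
\label{e:assoc}\end{equation}

Let $\tau=\min\{j:r_j>z\}$. On $G$, the scientist succeeds by step $\tau+1$. If $\tau=1$, she succeeds at step 1. If $\tau\ge2$, then $z^2<r_\tau^2\le2r_{\tau-1}^2$, so she uses $t=\sqrt{z^2-r_{\tau-1}^2}$ at step $\tau$ and succeeds there when $\xi_\tau>0$. Given $G$ and $\tau$, this has probability $1/2$. By \eqref{e:assoc}, the probability that $G$ occurs and the round succeeds within $n$ steps is at least
\[
\tfrac12\P(G,\ r_{n-1}>z)+\tfrac12\P(G,\ r_n>z)\ge p\,B_n(z).
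\]

\paragraph{Adding up the rounds} Let $D$ be the number of innovations that precede the round that never ends. It is finite almost surely, $\P(D=0)=p$, and its distribution does not depend on $z$, $L$, or the budget. The event that a round starts at step $i+1$ depends only on the first $i$ innovations, and has probability $\P(D=i)/p$. So for $n\le L$,
\[
\P(N\le n)\ge\sum_{i<n}\P(D=i)\,B_{n-i}(z).
\]
Average over $M$ and let $L\to\infty$. The term $i=0$ gives $S_+^*\ge pS^*$ for any budget. With a geometric budget, $M>i$ has probability $\gamma^i$, and $M-i$ is then distributed as $M$. This gives $S_+^*\ge c(\gamma)\Psi_\gamma$ with $c(\gamma)=\E(\gamma^D)$, which is at least $p$ and tends to 1 as $\gamma\to1$.

\subsection{Proof of proposition~\ref{p:benchmark}}\label{a:benchmark}

The derivative of $(z-cx)/\sqrt{1-c^2}$ in $c$ has the sign of $cz-x$. The minimum in \eqref{e:y} is therefore reached at $c=\max\{\eta,x/z\}$, and it is positive.

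The benchmark is significant with probability $\Pb(z)$. Otherwise, condition on $W_1=x<z$. With probability $\gamma$ the scientist can continue, and her remaining budget is again geometric. Each later specification is $cu_1+\sqrt{1-c^2}\,b$, where $c\in[\eta,1]$ and $b$ is a unit vector orthogonal to $u_1$. Its statistic is a function of $x$, $c$, and $b\cdot W$. Her choices of $b$ thus form a strategy for the data $(W_2,W_3,\ldots)$.

Significance requires $c<1$ and $b\cdot W>y_\eta(x)$. By proposition~\ref{p:closed}, it has probability at most $\Psi_\gamma(y_\eta(x))$. She attains this probability by always using the minimizing $c$, and choosing $b$ according to \eqref{e:optimal} with threshold $y_\eta(x)$.

\subsection{Proof of proposition~\ref{p:floor}}\label{a:floor}

On any menu, the two-sided worst case is at least the one-sided worst case. It is at most twice as large, because $-W$ is distributed as $W$. So we consider one-sided tests, and double the upper bound at the end. For $\rho=0$, the result follows from \eqref{e:sandwich} and proposition~\ref{p:weights}, so let $\rho>0$.

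For $\eta\in[0,1)$, let $\kappa_\eta=(1-\eta^2\gamma^2)/(1-\gamma^2)\ge1$. Completing the square gives
\begin{equation}
\int_{-\infty}^\infty\phi(x)\exp\Big(-\frac{(1-\gamma^2)(z-\eta x)^2}{2(1-\eta^2)}\Big)dx=\sqrt{\frac{1-\eta^2}{1-\eta^2\gamma^2}}\;e^{-z^2/(2\kappa_\eta)}.
\label{e:gauss}\end{equation}
The integrand is proportional to a normal density centered at $\eta z/\kappa_\eta\le z$.

\paragraph{Lower bound} Let $\eta=\sqrt\rho$. Take the menu made of $u_1$ and all vectors $\eta u_1+\sqrt{1-\eta^2}\,b$, where $b$ is a nonnegative specification orthogonal to $u_1$. Its correlations are at least $\rho$. The scientist first observes $W_1=x$. If $x<z$, she chooses the vectors $b$ as in appendix~\ref{a:weights}, with threshold $y=(z-\eta x)/\sqrt{1-\eta^2}$. Letting $L\to\infty$ and using \eqref{e:sandwich}, we get
\[
S^*_\rho(z)\ge\gamma\int_{-\infty}^z\phi(x)\cdot\frac{1}{16}\cdot\frac\gamma2\,e^{-(1-\gamma^2)y^2/2}\,dx.
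\]
At least half of the integral \eqref{e:gauss} comes from $x<z$, and the square root in \eqref{e:gauss} is at least $\sqrt{1-\rho}$. The lower bound follows.

\paragraph{A common direction} Take any menu with correlations at least $\rho$. Every convex combination of its elements has squared norm at least $\rho$. Let $v$ be the point of smallest norm in its closed convex hull in $\ell^2$. Then $a\cdot v\ge\|v\|^2$ for all $a$ in the menu, so $a\cdot v/\|v\|\ge\sqrt\rho$.

Fix $\eta\in(0,\sqrt\rho)$. Approximating $v/\|v\|$, we find a unit vector with finitely many nonzero entries whose inner product with every $a$ is at least $\eta$. After a rotation, this vector is $u_1$.

\paragraph{Upper bound} Reveal $W_1$ to the scientist at no cost, and count $W_1>z$ as an error. The argument of appendix~\ref{a:benchmark} and the bound \eqref{e:sandwich} show that the error is at most
\[
\Pb(z)+\int_{-\infty}^z\phi(x)\,e^{-(1-\gamma^2)y_\eta(x)^2/2}\,dx.
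\]
The first term is at most $e^{-z^2/(2\kappa_\eta)}/2$. By \eqref{e:gauss}, the range $x<\eta z$ contributes at most $e^{-z^2/(2\kappa_\eta)}$. On the range $\eta z\le x<z$, the integrand is $\phi(\gamma x)e^{-(1-\gamma^2)z^2/2}$, so the contribution is at most
\[
\frac{\Pb(\gamma\eta z)}{\gamma}\,e^{-(1-\gamma^2)z^2/2}\le\frac{1}{2\gamma}\,e^{-(1-\gamma^2+\gamma^2\eta^2)z^2/2}\le\frac1{2\gamma}\,e^{-z^2/(2\kappa_\eta)}.
\]
The last step uses the identity $(1-\gamma^2+\gamma^2\eta^2)(1-\eta^2\gamma^2)=1-\gamma^2+\gamma^4\eta^2(1-\eta^2)$. Adding the three terms, letting $\eta\to\sqrt\rho$, and doubling gives the upper bound.

\subsection{Proof of proposition~\ref{p:free}}\label{a:free}

Let $s=S(z)$ and $K_n=1+k+\cdots+k^{n-1}$. The cases $s=0$ and $s=1$ are immediate, so let $s\in(0,1)$.

\paragraph{Upper bound} Given the seed, a strategy is a $k$-ary tree with a fixed statistic at each node. If $N\le n$, one of the $K_n$ statistics in the first $n$ levels exceeds $z$. So $\P(N\le n)\le\min\{1,K_ns\}$. Averaging over $M$ gives \eqref{e:free}.

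\paragraph{Attainment} Number the nodes level by level. Let $\omega$ be uniform on $(0,1]$, and assign to node $j$ the interval $I_j=((j-1)s,js]\cap(0,1]$. Let $A_{j,i}$ be the union of the intervals assigned to the $i$th child of node $j$ and to that child's descendants. The sets $I_j,A_{j,1},\ldots,A_{j,k}$ are disjoint, and each is a finite union of intervals. If some $A_{j,i}$ is nonempty, $I_j$ has length $s$.

Rearrange $(0,1]$ by piecewise translation so that $I_j$ comes first, then $A_{j,1},\ldots,A_{j,k}$ in order, then the remainder. Let $p_j$ be the new position of $\omega$. It is uniform, so the statistic with p-value $p_j$ has survival function $S$. Place this statistic at node $j$. Partition $(s,1]$ into $k$ intervals, possibly empty, of which the $i$th contains the image of $A_{j,i}$. The message reports which interval contains $p_j$, and the scientist moves to the corresponding child.

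For almost every $\omega\in I_j$, the messages lead her to node $j$, where the result is significant. Hence $\P(N\le n)=\min\{1,K_ns\}$ for all $n$.

\subsection{Proof of proposition~\ref{p:large}}\label{a:large}

Fix $n$, and let $b_m$ be the supremum of $\P(N\le n)$ over strategies at sample size $m$. By conditioning on the seed, we may restrict attention to deterministic strategies. Choose one within $1/m$ of $b_m$. Its first $n$ steps form a tree with a finite number $J$ of nodes, whose shape depends only on $n$ and the partition. The event $\{N\le n\}$ says that the $J$ statistics lie in a fixed finite union of rectangles.

Take a subsequence along which $b_m$ tends to its limit superior and the $J$ statistics converge to a normal vector. Each coordinate of the limit has variance 1, so the boundaries of the rectangles have probability zero. Thus $b_m$ converges along the subsequence to the probability of the same event for the normal vector.

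That vector can be written as $J$ specifications applied to normal data, and the tree is then a strategy in the model of section~\ref{s:model}. By proposition~\ref{p:strategy}, $\limsup_m b_m$ is at most $B_n(z)$ for one-sided tests and $\tilde B_n(z)$ for two-sided tests. Averaging over $M$ and applying Fatou's lemma completes the proof.

\end{document}
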